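\documentclass[11pt]{amsart}
\usepackage[left=2.2cm,tmargin=2.5cm,bmargin=2.5cm,right=2.2cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{A short proof of Sawin's theorem on averages of unit fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Sawin recently showed that one can choose a positive proportion of the fractions $1,\frac12,\dots,\frac1N$ so that no two of those chosen have a unit fraction as their average. We give a short proof of his theorem, for the same explicit set. It uses only the estimates of Chebyshev and Mertens and truncated inclusion--exclusion, and needs no mean value theorem for multiplicative functions. \end{abstract}

\maketitle

How large can a set $A\subseteq\{1,\dots,N\}$ be if $a+b\nmid 2ab$ for all distinct $a,b\in A$? Erd\H{o}s and Graham~\cite[p.~37]{EG} asked whether its size is necessarily $o(N)$, and Sawin~\cite{Sawin} showed that it is not. The purpose of this note is to give a simpler proof of his result. Write $\Omega(n)$ for the number of prime factors of $n$, with multiplicity.

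\begin{thm}[Sawin]\label{main} Let $A_N$ consist of those $a\in\{1,\dots,N\}$ for which there is no $b\in\{1,\dots,N\}$ with $b\neq a$, $\Omega(b)\leq\Omega(a)$ and $a+b\mid 2ab$.
\begin{enumerate}
\item No two distinct elements $a,b$ of $A_N$ satisfy $a+b\mid 2ab$.
\item There is an absolute constant $c>0$ such that $|A_N|>cN$ whenever $N$ is large enough.
\end{enumerate}
\end{thm}

The substance of the theorem is in part (2). As in \cite{Sawin}, the constant $c$ is not computed.

The average of $\frac1a$ and $\frac1b$ is $\frac{a+b}{2ab}$, so the reciprocals of the elements of $A_N$ form a set of unit fractions in which no two members average to a unit fraction. In particular they contain no non-trivial three-term progression, which, as Sawin points out, also settles a question of Korsky~\cite[Question 1.2]{Korsky}.

The only earlier proof we know is Sawin's. It reduces the problem to showing that, for many $a$, the number $2a$ has no divisor $u(u+v)$ with $u,v$ coprime, $v\ll u$, $\Omega(v)\leq\Omega(u)$ and $(u,v)\neq(1,1)$. The exceptions are then counted by two applications of a mean value theorem for multiplicative functions, together with a theorem of de la Bret\`eche and Tenenbaum on arithmetic functions of several polynomial values (see \cite[Lemmas 4--7]{Sawin}). A sifting parameter has to be tracked through each estimate, and the range where $u(u+v)$ is close to $N$ needs its own treatment.

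We avoid all of this by making three changes. First, we look only at integers $a=mp$ with $m\leq N^{1/3}$ and $p$ prime. Such a prime is too large to divide $u(u+v)$, so the condition on $a$ becomes a condition on $m$ that does not involve $N$. Each $m$ comes with $\gg N/(m\log N)$ primes, so we need only estimate sums of reciprocals, and these are bounded by Euler products. Second, we hold $w=u+v$ fixed while summing over $u$. The one sum that is not bounded by an Euler product is then a sum in a single variable, which inclusion--exclusion handles in a few lines. Third, we divide out the small primes at the very end, so that no earlier estimate depends on a sifting parameter.

Much of the argument is inherited. The set $A_N$, the variables $u,v$, the weights $4^{-\Omega}$ and $2^{-\Omega}$, and the role of the inequality $\log 4<\frac32$ all come from \cite{Sawin}. So does the idea of discarding integers with small prime factors or with too many prime factors, where Sawin follows Stef~\cite{Stef}. Weighted counts of close divisors go back at least to Erd\H{o}s and Hall~\cite{EH}. Lemma \ref{sieve} is proved by Brun's pure sieve with weights, a general form of which appears in \cite[Lemma 2.4]{HMPY}. That paper, like its predecessor by Gyarmati and Ruzsa~\cite{GR}, builds progression-free sets of squares by sieving the primitive solutions and deleting their multiples. Studying a set of multiples through reciprocal sums and Euler products is the method of Davenport and Erd\H{o}s~\cite{DE}, and multiplying by a large prime is a standard device. The contribution of this note, which was written by an AI system, is the arrangement described in the previous paragraph.

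\section{Proof}

The letter $p$ always denotes a prime, $\mu$ is the M\"obius function, and implied constants are absolute unless indicated by a subscript. We use two classical facts about primes. One is Chebyshev's bound $\pi(x)-\pi(x/2)\gg x/\log x$ for large $x$. The other is Mertens' estimate $\sum_{p\leq x}1/p=\log\log x+O(1)$, in the form
\begin{equation}\label{mertens} \prod_{p\leq x}\Bigl(1+\frac zp\Bigr)\asymp_z(\log x)^z\qquad(x\geq2,\ z>-2). \end{equation}

Call a pair $(u,w)$ of coprime positive integers \emph{critical} if
\[ w\geq3,\qquad u<w<3u,\qquad \Omega(w-u)\leq\Omega(u). \]
Call a positive integer $m$ \emph{good} if there is no critical pair $(u,w)$ with $uw\mid 2m$.

\begin{lemma}\label{reduction} Let $N$ be sufficiently large. If $m\leq N^{1/3}$ is good and $p$ is a prime with $N/2<mp\leq N$, then $mp\in A_N$. \end{lemma}

\begin{proof} Put $a=mp$, and suppose that some $b\leq N$ satisfies $b\neq a$, $\Omega(b)\leq\Omega(a)$ and $a+b\mid 2ab$. Write $a=gu$ and $b=gv$ with $g=\gcd(a,b)$, and let $w=u+v$. Then $w\mid 2guv$. Since $w$ is coprime to $uv$, this gives $w\mid 2g$, and so $uw\mid 2a$.

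The pair $(u,w)$ is critical: $a\neq b$ gives $w\geq3$, the inequality $b\leq N<2a$ gives $w<3u$, and $\Omega(b)\leq\Omega(a)$ gives $\Omega(v)\leq\Omega(u)$. Moreover $w^2<3uw\leq6N$, while $p>N^{2/3}/2>\sqrt{6N}$. Hence $u<w<p$, so $p\nmid uw$ and $uw\mid 2m$. This is impossible because $m$ is good. \end{proof}

Our aim is now to show that the good integers up to $M$ have reciprocal sum $\gg\log M$. We begin with the estimate that will exploit the condition $\Omega(w-u)\leq\Omega(u)$.

\begin{lemma}\label{sieve} For every integer $w\geq3$,
\[ \sum_{\substack{1\leq u<w\\ \gcd(u,w)=1}}2^{-\Omega(u)-\Omega(w-u)}\ll\frac{w\log\log w}{\log w}. \]
\end{lemma}

\begin{proof} We may assume that $w$ is large. Let $r$ be the least even integer with $r\geq4\log\log w$, let $y=w^{1/(2r)}$, and let $P=\prod_{p\leq y}p$. Given numbers $t_p\in[0,1]$, put $t_q=\prod_{p\mid q}t_p$ for $q\mid P$. Inclusion--exclusion for independent events of probabilities $t_p$ gives an upper bound when stopped at the even order $r$, and a lower bound when stopped at order $r-1$. That is,
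\begin{equation}\label{bonferroni} \prod_{p\leq y}(1-t_p)\leq\sum_{\substack{q\mid P\\ \Omega(q)\leq r}}\mu(q)t_q\leq\prod_{p\leq y}(1-t_p)+\sum_{\substack{q\mid P\\ \Omega(q)=r}}t_q. \end{equation}

Take $t_p(u)=\frac12(1_{p\mid u}+1_{p\mid w-u})$. If $1\leq u<w$ and $\gcd(u,w)=1$, then no prime divides both $u$ and $w-u$, so
\[ 2^{-\Omega(u)-\Omega(w-u)}\leq\prod_{p\leq y}(1-t_p(u)). \]
The product is nonnegative for every other $u$ as well. The function $t_p(u)$ has period $p$, and its sum over a period is $1$. By the Chinese remainder theorem, the nonnegative function $t_q(u)$ has period $q$ and also sums to $1$ over a period. Thus $\sum_{u=1}^w t_q(u)$ differs from $w/q$ by at most $1$. Every $q$ occurring in \eqref{bonferroni} is at most $y^r=\sqrt w$, so the first inequality of \eqref{bonferroni} bounds the sum in the lemma by
\[ w\sum_{\substack{q\mid P\\ \Omega(q)\leq r}}\frac{\mu(q)}q+\sqrt w. \]
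Now use the second inequality of \eqref{bonferroni} with $t_p=1/p$, followed by \eqref{mertens}:
\[ \sum_{\substack{q\mid P\\ \Omega(q)\leq r}}\frac{\mu(q)}q\leq\prod_{p\leq y}\Bigl(1-\frac1p\Bigr)+e^{-r}\prod_{p\leq y}\Bigl(1+\frac ep\Bigr)\ll\frac1{\log y}+(\log w)^{e-4}. \]
The lemma follows, since $1/\log y=2r/\log w$ and $e-4<-1$. \end{proof}

We group the critical pairs by the size of $\log\log w$. For integers $k\geq0$, let $x_k=\exp(e^k)$, and let $S_k$ be the set of positive integers with no prime factor greater than $x_k$. By \eqref{mertens},
\begin{equation}\label{euler} H_k(z):=\sum_{n\in S_k}\frac{z^{\Omega(n)}}n=\prod_{p\leq x_k}\Bigl(1-\frac zp\Bigr)^{-1}\asymp_z e^{zk}\qquad(0<z<2). \end{equation}
For $k\geq1$, let $B_k$ be the set of $n\in S_k$ that are divisible by $uw$ for some critical pair $(u,w)$ with $x_{k-1}<w\leq x_k$. The whole of $S_k$ has reciprocal sum $\asymp e^k$, and the next lemma shows that $B_k$ accounts for an exponentially small part of it.

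\begin{lemma}\label{one-scale} For $k\geq1$ we have $\sum_{n\in B_k}1/n\ll e^{0.999k}$. \end{lemma}

\begin{proof} If $(u,w)$ is critical then $1/u<3/w$ and $4^{-\Omega(u)}\leq2^{-\Omega(u)-\Omega(w-u)}$. So for each fixed $w\in(x_{k-1},x_k]$, Lemma \ref{sieve} gives
\[ \sum_{u:\ (u,w)\text{ critical}}\frac{4^{-\Omega(u)}}u\ll\frac{\log\log w}{\log w}\ll ke^{-k}. \]
Every $n\in B_k$ can be written as $duw$, with $(u,w)$ such a pair and $d,w\in S_k$. Summing first over $u$, and then over $d$ and $w$, we find that
\[ \sum_{n\in B_k}\frac{4^{-\Omega(n)}}n\ll ke^{-k}H_k(1/4)^2\ll ke^{-k/2}. \]
To remove the weight, put $\lambda=1.05$. For every $n$ we have $1\leq4^{\lambda k-\Omega(n)}+\lambda^{\Omega(n)-\lambda k}$, because one of the two exponents is nonnegative. Hence
\[ \sum_{n\in B_k}\frac1n\ll4^{\lambda k}ke^{-k/2}+\lambda^{-\lambda k}H_k(\lambda)\ll ke^{(\lambda\log4-1/2)k}+e^{(\lambda-\lambda\log\lambda)k}. \]
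Both $\lambda\log4-\frac12=0.9556\ldots$ and $\lambda-\lambda\log\lambda=0.9987\ldots$ are less than $0.999$. \end{proof}

This saving is summable in $k$, so it disposes of all large critical pairs at once. The finitely many that remain are avoided by dividing out the small primes.

\begin{lemma}\label{many-good} For all sufficiently large $M$,
\[ \sum_{\substack{m\leq M\\ m\text{ good}}}\frac1m\gg\log M. \]
\end{lemma}

\begin{proof} Let $K$ be the largest integer with $x_K\leq M$, so that $e^K\gg\log M$. For a positive integer $L$ to be chosen shortly, let $T$ be the set of even $n\leq x_K$ that are not divisible by $uw$ for any critical pair with $w>x_L$.

Suppose that $n\leq x_K$ is even and not in $T$. Then $uw\mid n$ for a critical pair with $x_{k-1}<w\leq x_k$, where $L<k\leq K$. Write $n=n'n''$, where $n'\in S_k$ and all prime factors of $n''$ lie in $(x_k,x_K]$. Since $u<w\leq x_k$, we have $uw\mid n'$, and so $n'\in B_k$. By \eqref{euler} and Lemma \ref{one-scale}, the reciprocal sum of all these $n$ is at most
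\[ \sum_{L<k\leq K}\frac{H_K(1)}{H_k(1)}\sum_{n'\in B_k}\frac1{n'}\ll e^K\sum_{k>L}e^{-k/1000}. \]
We may therefore fix $L$, as an absolute constant, so that this reciprocal sum is at most $e^K/4$. The even integers up to $x_K$ have reciprocal sum $e^K/2+O(1)$, whence
\[ \sum_{n\in T}\frac1n\geq\frac{e^K}4-O(1)\gg\log M. \]

Now write each $n\in T$ as $sm$, where $s\in S_L$ and all prime factors of $m$ exceed $x_L$. Then $s$ is even, so $2m\mid n$. We claim that $m$ is good. If $uw\mid2m$ for a critical pair $(u,w)$, then $w$ shares a prime factor with $m$, because $w\geq3$. This forces $w>x_L$, which contradicts $n\in T$ since $uw\mid n$. The claim gives
\[ \sum_{n\in T}\frac1n\leq H_L(1)\sum_{\substack{m\leq M\\ m\text{ good}}}\frac1m, \]
and $H_L(1)$ is an absolute constant. \end{proof}

\begin{proof}[Proof of Theorem \ref{main}] For (1), label the two elements so that $\Omega(b)\leq\Omega(a)$. Then $a+b\nmid2ab$ because $a\in A_N$.

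For (2), let $N$ be large. The products $mp$ in Lemma \ref{reduction} are all different, since $p>N^{2/3}/2>m$ makes $p$ the largest prime factor of $mp$. Chebyshev's bound and Lemma \ref{many-good} now give
\[ |A_N|\geq\sum_{\substack{m\leq N^{1/3}\\ m\text{ good}}}\Bigl(\pi\Bigl(\frac Nm\Bigr)-\pi\Bigl(\frac N{2m}\Bigr)\Bigr)\gg\frac N{\log N}\sum_{\substack{m\leq N^{1/3}\\ m\text{ good}}}\frac1m\gg N. \qedhere \]
\end{proof}

\end{document}
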